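\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\title{Generic positive entropy of planar symplectic billiards:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the theorem of L. Baracco, O. Bernardi and J. P. Gaiv\~ao that a generic $C^\infty$ strongly convex symplectic billiard has positive topological entropy. We start from an inscribed quadrilateral of maximal area, push the boundary inwards twice, and obtain symbolic dynamics by maximizing the area of closed polygons. The only tools are compactness, the pigeonhole principle and the rearrangement inequality. The resulting set of tables is $C^\infty$-dense and is open even in the $C^0$ topology.
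\end{abstract}

\section{Introduction}

\noindent Convex billiards are among the basic examples of area-preserving twist maps. Some of them are integrable, but a typical one is not. For Birkhoff billiards, generic positivity of the topological entropy was obtained by J. Cheng \cite{Cheng} with variational methods, and it also follows from the work of Z. Xia and P. Zhang \cite{XZ} on homoclinic points. It has since been proved in higher dimension \cite{BDDGT} and for analytic tables \cite{BFLS}.

\medskip
\noindent In the symplectic billiard of P. Albers and S. Tabachnikov \cite{AT}, area takes the place of length: a trajectory goes from $x$ through $y$ to $z$ when $z-x$ is tangent to the table at $y$. L. Baracco, O. Bernardi and J. P. Gaiv\~ao \cite[Theorem D]{BBG} recently showed that this system has positive topological entropy for a residual set of smooth strongly convex tables. Their argument combines multijet transversality, Birkhoff normal forms, KAM curves, the splitting of invariant manifolds, the results of \cite{XZ}, Angenent's entropy criterion \cite{A92} and the Birkhoff--Smale theorem.

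\medskip
\noindent The aim of this note is to reach the same conclusion with none of these tools, and without appealing to Aubry--Mather theory. We prove the following statement.

\begin{theoremA}
Let $2\le r\le\infty$. The space of $C^r$ strongly convex tables contains a $C^0$-open and $C^r$-dense subset on which the symplectic billiard map has positive topological entropy.
\end{theoremA}

\noindent Since such a subset is residual, the case $r=\infty$ contains \cite[Theorem D]{BBG}. We do not address the other results of \cite{BBG}, which concern all periodic orbits of a generic table and their homoclinic points.

\medskip
\noindent Section \ref{sec:billiards} recalls the billiard map. In Section \ref{sec:quad} we cut the boundary into four arcs at the vertices of a quadrilateral of maximal area, and we estimate the area of closed polygons that visit these arcs in turn. In Section \ref{sec:barrier} we show that generically there is a \emph{barrier}: a boundary point avoided by the solutions of two finite-dimensional extremal problems (Theorem \ref{thm:generic}). In Section \ref{sec:entropy} we use these two solutions as obstacles, and obtain an orbit for each sequence of two symbols (Theorem \ref{thm:entropy}).

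\medskip
\noindent The underlying ideas come from the variational theory of twist maps. Barriers and constrained minimization go back to J. Mather \cite{M86,M91}; see \cite{Sch,Kaj} for related gap conditions. Trapping chaotic orbits between sub- and supersolutions is the method of S. Angenent \cite{A90}. Lemma \ref{lem:sort} is a version of Aubry's crossing argument \cite{AL}, and penalizing the complement of a chosen minimizer is a standard device. For billiards the closest works are \cite{Cheng,BFLS}, which pass through homoclinic orbits. An analogue of the $C^0$-openness is known for geodesic flows on the torus \cite{ADMM}. What we add is the reduction to four arcs, on which both the generating function and its twist have a sign, and a pigeonhole argument on finite polygons that makes homoclinic orbits and hyperbolicity unnecessary.

\section{Symplectic billiards}\label{sec:billiards}

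\begin{notation}
Let $\omega(x,y):=\det(x,y)$ on $\mathbb R^2$ and $\mathbb S:=\mathbb R/2\pi\mathbb Z$. We fix $2\le r\le\infty$ and denote by $\mathcal S$ the set of $C^r$ embeddings $\gamma:\mathbb S\to\mathbb R^2$ with $\omega(\gamma',\gamma'')>0$. This is an open subset of $C^r(\mathbb S,\mathbb R^2)$, and we call its elements tables. A table $\gamma$ runs counterclockwise around a compact strictly convex domain $\Omega$. We put
\[
L(s,s'):=\omega(\gamma(s),\gamma(s')),\qquad L_{12}(s,s'):=\partial_s\partial_{s'}L(s,s')=\omega(\gamma'(s),\gamma'(s'))\,.
\]
\end{notation}

\noindent The phase space is
\[
\mathcal P_\gamma:=\{(t_0,t_1)\in\mathbb S^2:\ L_{12}(t_0,t_1)>0\}\,,
\]
so that $t_1$ lies strictly between $t_0$ and the next point with parallel tangent. The symplectic billiard map is $T_\gamma(t_0,t_1):=(t_1,t_2)$, where $t_2\ne t_0$ is determined by
\[
\omega(\gamma'(t_1),\gamma(t_2)-\gamma(t_0))=0\,.
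\]
It is a homeomorphism of $\mathcal P_\gamma$, it extends continuously to the closure, and it does not depend on the origin of the plane; see \cite[Section 2]{AT}. We shall bound its topological entropy $h_{\rm top}(T_\gamma)$ from below on a compact invariant subset of $\mathcal P_\gamma$.

\section{Maximal quadrilaterals and loops}\label{sec:quad}

\noindent This section sets up the variational problem. Given $\gamma\in\mathcal S$, let $A>0$ be the maximum on $\Omega^4$ of
\[
\sum_{i\in\mathbb Z/4\mathbb Z}\omega(x_i,x_{i+1})=\omega(x_0-x_2,x_1-x_3)\,.
\]
A maximizer $(P_0,P_1,P_2,P_3)$ is called a \emph{maximal quadrilateral}. We say that it is \emph{unique} if the only other maximizers are its cyclic relabelings.

Fix a maximal quadrilateral and put $w_i:=P_{i+1}-P_{i-1}$. Then $w_{i+2}=-w_i$ and $\omega(w_i,w_{i+1})=A$. The point $P_i$ maximizes $\omega(\cdot,w_i)$ on $\Omega$, so it is the boundary point at which $\gamma'$ is a positive multiple of $w_i$. Hence the four vertices are distinct and in counterclockwise order. Let $I_i=[a_i,b_i]\subset\mathbb R$ parametrize the arc from $P_i$ to $P_{i+1}$, and extend the notation by $I_{i+4}=I_i$. We place the origin at the intersection of the diagonals, which is interior to $\Omega$.

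\begin{lemma}\label{lem:signs}
For $s\in I_i$ and $s'\in I_{i+1}$ we have $L_{12}(s,s')\ge0$ and $L(s,s')\ge0$. Moreover, $L(s,s')>0$ if $a_i<s<b_i$.
\end{lemma}
\begin{proof}
We can write $\gamma'(s)=\alpha w_i+\beta w_{i+1}$ and $\gamma'(s')=\alpha'w_{i+1}-\beta'w_i$ with $\alpha,\beta,\alpha',\beta'\ge0$. Thus $L_{12}(s,s')=(\alpha\alpha'+\beta\beta')A\ge0$. The points $\gamma(s)$ and $\gamma(s')$ lie in two consecutive sectors of the four cut out by the diagonals. So the angle from the first to the second is in $[0,\pi]$, and it is in $(0,\pi)$ if $a_i<s<b_i$.
\end{proof}

\noindent A \emph{configuration} is a sequence $t=(t_i)_{i\in\mathbb Z}$ with $t_i\in I_i$. Configurations are ordered entrywise; the smallest is $a=(a_i)$ and the largest is $b=(b_i)$. Set
\[
F_i(t):=\omega(\gamma'(t_i),\gamma(t_{i+1})-\gamma(t_{i-1}))\,.
\]
Since $w_i$ is tangent at $P_i$, we have $F_i(a)=F_i(b)=0$. The derivatives of $F_i$ in $t_{i-1}$ and $t_{i+1}$ are $L_{12}(t_{i-1},t_i)$ and $L_{12}(t_i,t_{i+1})$, so Lemma \ref{lem:signs} gives
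\begin{equation}\label{eq:comparison}
t\le t'\ \text{ and }\ t_i=t_i'\qquad\Longrightarrow\qquad F_i(t)\le F_i(t')\,.
\end{equation}

\begin{definition}[Loops]
A loop of length $4m$ is a $4m$-periodic configuration $t$, regarded as a point of $I_0\times\dots\times I_{4m-1}$. Its marked points are $t_0,t_4,\dots,t_{4m-4}\in I_0$, and its deficit is
\[
D(t):=mA-\sum_{i=0}^{4m-1}L(t_i,t_{i+1})\,.
\]
\end{definition}

\noindent The deficit does not depend on the origin, and $\partial D/\partial t_i=-F_i$. The loops $a$ and $b$ have zero deficit. For $s\in I_0$, let $d(s)$ be the least deficit of a loop of length $4$ with $t_0=s$. The function $d$ is continuous and non-negative. If the maximal quadrilateral is unique, then $d>0$ on $(a_0,b_0)$.

\begin{lemma}\label{lem:sort}
Every loop $t$ of length $4m$ satisfies $D(t)\ge\sum_{k=0}^{m-1}d(t_{4k})$.
\end{lemma}
\begin{proof}
Split the entries into four groups according to their index modulo $4$, and number each group from $1$ to $m$ in non-decreasing order. The edges of the loop match each group with the next one by a permutation. For $s_1\le s_2$ in $I_i$ and $s_1'\le s_2'$ in $I_{i+1}$,
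\[
L(s_1,s_1')+L(s_2,s_2')-L(s_1,s_2')-L(s_2,s_1')=\int_{s_1}^{s_2}\!\!\int_{s_1'}^{s_2'}L_{12}\ge0\,.
\]
So undoing an inversion does not decrease the sum of $L$ over the edges, and neither does replacing all four permutations by the identity. The new edges form $m$ loops of length $4$, each containing one marked point of $t$. Their deficits add up to at most $D(t)$.
\end{proof}

\section{Barriers for generic symplectic billiards}\label{sec:barrier}

\noindent In this section we introduce the property that forces positive entropy, and prove that it is generic. Given a maximal quadrilateral, a point $\xi\in(a_0,b_0)$ and an integer $N\ge1$, consider the following two sets of loops of length $12N$:
\begin{align*}
C^+&:=\{t:\ t_0=a_0\ \text{ and }\ t_{4k}\ge\xi\ \text{ for }N\le k\le2N\}\,,\\
C^-&:=\{t:\ t_0=b_0\ \text{ and }\ t_{4k}\le\xi\ \text{ for }N\le k\le2N\}\,.
\end{align*}
Both are non-empty products of compact intervals.

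\begin{definition}[Barrier]
The pair $(\xi,N)$ is a barrier if no minimizer of $D$ on $C^+$, and no minimizer of $D$ on $C^-$, has $\xi$ as a marked point. A table has a barrier if such a pair exists for one of its maximal quadrilaterals.
\end{definition}

\noindent Let $\mathcal U$ be the $C^0$-interior, in $\mathcal S$, of the set of tables that have a barrier.

\begin{theorem}\label{thm:generic}
The set $\mathcal U$ is $C^r$-dense in $\mathcal S$.
\end{theorem}

\begin{proof}
Fix $\gamma\in\mathcal S$ and a maximal quadrilateral. We use perturbations of the form
\begin{equation}\label{eq:perturbation}
\tilde\gamma:=(1-\varepsilon\mu)\gamma\,,
\end{equation}
where $\mu:\mathbb S\to[0,1]$ is smooth and vanishes at the four points $a_i$. For small $\varepsilon>0$, this is a table arbitrarily $C^r$-close to $\gamma$. Its domain $\tilde\Omega$ lies in $\Omega$ and contains the points $P_i$. Hence $A$ is unchanged, and the maximal quadrilaterals of $\tilde\Omega$ are those of $\Omega$ with vertices in $\tilde\Omega$. In particular, we can keep the same intervals $I_i$.

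\medskip
\noindent\emph{Step 1: making the quadrilateral unique.} Take $\mu$ positive away from the points $a_i$. Then $\tilde\Omega$ meets $\partial\Omega$ only at the points $P_i$, so its maximal quadrilateral is unique. We may therefore assume that this already holds for $\gamma$. Then $d>0$ on $(a_0,b_0)$, and uniqueness survives any further perturbation \eqref{eq:perturbation}.

\medskip
\noindent\emph{Step 2: choosing $\xi$ and perturbing near it.} Call a loop \emph{crossing} if both $a_0$ and $b_0$ are among its marked points; an example is $(a_0,\dots,a_3,b_0,\dots,b_3)$. Let $e\ge0$ be the infimum of $D$ over the crossing loops of all lengths, and take a sequence of crossing loops whose deficits tend to $e$.

Fix a non-degenerate compact interval $J\subset(a_0,b_0)$. By Lemma \ref{lem:sort}, the number of marked points that these loops have in $J$ is bounded, say by $M$. Choose $M+1$ disjoint open subintervals of $J$. Each loop of the sequence misses one of them, in the sense that it has no marked point there. So one subinterval $V$ is missed by infinitely many of the loops.

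Pick $\xi\in V$, and apply \eqref{eq:perturbation} with $\mu$ supported in $V$ and $\mu(\xi)=1$. The new generating function is
\[
\tilde L(s,s')=(1-\varepsilon\mu(s))(1-\varepsilon\mu(s'))L(s,s')\,.
\]
By Lemma \ref{lem:signs}, $\tilde L\le L$ on every edge of a loop, and $\delta:=\frac\varepsilon2\min_{I_1}L(\xi,\cdot)$ is positive. The new deficit $\tilde D$ therefore satisfies
\begin{equation}\label{eq:penalty}
\tilde D(t)=D(t)\ \text{ if $t$ misses $V$},\qquad
\tilde D(t)\ge D(t)+2\delta\ \text{ if $\xi$ is a marked point of $t$}.
\end{equation}

\noindent\emph{Step 3: $(\xi,N)$ is a barrier for $\tilde\gamma$ when $N$ is large.} Fix a crossing loop $y$ that misses $V$ and has $D(y)<e+\delta$, and let $4m$ be its length. Choose $\eta>0$ so small that $\xi\in K:=[a_0+\eta,b_0-\eta]$, and that moving one marked point of any loop by at most $\eta$ changes $D$ by less than $\delta$. This is possible because $L$ is uniformly continuous and only two terms of $D$ change. Finally, take $N\ge m$ with $N\min_Kd>e$.

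After a shift of indices by a multiple of $4$, we have $y_0=a_0$ and $y_{4j}=b_0$ for some $0<j<m$. Insert $3N-m$ copies of $(b_0,b_1,b_2,b_3)$ just before $y_{4j}$. The resulting loop has length $12N$, has the same deficit as $y$, and misses $V$. Its entries of index $4k$ equal $b_0$ for $j\le k\le j+3N-m$, so it belongs to $C^+$. By \eqref{eq:penalty}, $\min_{C^+}\tilde D<e+\delta$.

Suppose that a minimizer $u$ of $\tilde D$ on $C^+$ has $\xi$ as a marked point. Then \eqref{eq:penalty} gives $D(u)<e-\delta$. By Lemma \ref{lem:sort}, fewer than $N$ marked points of $u$ lie in $K$. Hence one of the points $u_{4k}\ge\xi$, $N\le k\le2N$, exceeds $b_0-\eta$. Moving it to $b_0$ produces a crossing loop with $D<e$, which is impossible. The argument for $C^-$ is the same, with the roles of $a$ and $b$ exchanged.

\medskip
\noindent\emph{Step 4: $\tilde\gamma\in\mathcal U$.} Otherwise, there are tables $\gamma_\nu$ without a barrier that converge uniformly to $\tilde\gamma$. Choose a maximal quadrilateral for each of them. Along a subsequence, their parameters converge to those of a maximal quadrilateral of $\tilde\gamma$. By uniqueness, after relabeling, the endpoints of the intervals $I_i^\nu$ converge to those of $I_i$. For the pair $(\xi,N)$ of Step 3, the boxes $C^\pm_\nu$ are then defined for large $\nu$ and converge to $C^\pm$, while the deficits $D_\nu$ converge to $\tilde D$ uniformly on $\mathbb R^{12N}$.

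For each large $\nu$, some minimizer of $D_\nu$ on $C^+_\nu$ or on $C^-_\nu$ has $\xi$ as a marked point. A subsequential limit of these loops minimizes $\tilde D$ on $C^+$ or on $C^-$, and still has $\xi$ as a marked point. This contradicts Step 3.
\end{proof}

\section{Symbolic dynamics and positive topological entropy}\label{sec:entropy}

\noindent It remains to turn a barrier into orbits.

\begin{theorem}\label{thm:entropy}
Suppose that $\gamma\in\mathcal S$ has a barrier $(\xi,N)$, and let $n:=12N$. Then $T_\gamma^n$ has a compact invariant set in $\mathcal P_\gamma$ that factors onto the full shift on two symbols. In particular, $h_{\rm top}(T_\gamma)\ge(\log2)/n$.
\end{theorem}

\begin{proof}
Let $u$ and $v$ minimize $D$ on $C^+$ and $C^-$ respectively. By the barrier property, $v_{4N}<\xi<u_{4N}$. We claim that
\begin{equation}\label{eq:subsuper}
F_i(u)\ge0\ge F_i(v)\qquad\text{for all }i\,.
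\end{equation}
If $u_i=a_i$, then $F_i(u)\ge F_i(a)=0$ by \eqref{eq:comparison}. If $u_i>a_i$, we can decrease $u_i$ slightly without leaving $C^+$, because no marked point equals $\xi$. Minimality then gives $F_i(u)=-\partial D/\partial t_i(u)\ge0$. The inequality for $v$ is symmetric.

Given a periodic sequence $\sigma\in\{+,-\}^{\mathbb Z}$, of period $p$, define configurations $\underline t\le\overline t$ by
\[
(\underline t_i,\overline t_i):=
\begin{cases}
(u_i,b_i)&\text{if }\sigma_k=+,\\
(a_i,v_i)&\text{if }\sigma_k=-,
\end{cases}
\qquad\text{for }kn\le i\le(k+1)n\,.
\]
The definition is consistent, since both lines give $(a_0,b_0)$ when $n$ divides $i$. For every $i$ we have $F_i(\underline t)\ge0\ge F_i(\overline t)$. Indeed, when $n$ divides $i$ this follows from \eqref{eq:comparison}, and otherwise from \eqref{eq:subsuper} and $F_i(a)=F_i(b)=0$.

Let $t$ minimize $D$ among the loops of length $np$ with $\underline t\le t\le\overline t$. If $F_i(t)<0$, minimality forces $t_i=\underline t_i$, and \eqref{eq:comparison} gives $F_i(t)\ge F_i(\underline t)\ge0$, a contradiction. In the same way, $F_i(t)>0$ is impossible. Thus $F_i(t)=0$ for all $i$, and
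\begin{equation}\label{eq:code}
t_{kn+4N}\ge u_{4N}\ \text{ if }\sigma_k=+,\qquad t_{kn+4N}\le v_{4N}\ \text{ if }\sigma_k=-\,.
\end{equation}

Now let $X$ be the set of all configurations that satisfy $F_i=0$ for every $i$, and \eqref{eq:code} for some $\sigma\in\{+,-\}^{\mathbb Z}$. It is compact in the product topology and invariant under the shift by $n$. Since $v_{4N}<u_{4N}$, the map $t\mapsto\sigma$ is well defined and continuous on $X$, and it intertwines the shift by $n$ with the shift by $1$. Its image is closed and contains all periodic sequences, so the map is onto.

Finally, every $t\in X$ is a billiard orbit. The points $\gamma(t_{i-1})$ and $\gamma(t_{i+1})$ lie on disjoint arcs, and the chord joining them is parallel to $\gamma'(t_i)$. By strict convexity, this chord is not tangent at $\gamma(t_{i+1})$. Hence $L_{12}(t_i,t_{i+1})\ne0$, and Lemma \ref{lem:signs} gives $(t_i,t_{i+1})\in\mathcal P_\gamma$. It follows that $T_\gamma(t_{i-1},t_i)=(t_i,t_{i+1})$ for all $i$. So $t\mapsto(t_0,t_1)$ is a continuous injection of $X$ into $\mathcal P_\gamma$, which conjugates the shift by $n$ to the restriction of $T_\gamma^n$ to a compact invariant set. Therefore $n\,h_{\rm top}(T_\gamma)=h_{\rm top}(T_\gamma^n)\ge\log2$.
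\end{proof}

\begin{proof}[Proof of Theorem A]
The set $\mathcal U$ is $C^0$-open by definition and $C^r$-dense by Theorem \ref{thm:generic}. By Theorem \ref{thm:entropy}, each of its tables has positive topological entropy.
\end{proof}

\begin{remark}
The set $\mathcal U$ is invariant under translations, homotheties and orientation-preserving reparametrizations. Hence Theorem A also holds if the perimeter is normalized to $2\pi$, as in \cite{BBG}, or if tables are parametrized by arc length: it suffices to normalize the approximating tables.
\end{remark}

\end{document}
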